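# A short determination of the Hopf–Galois structures for almost simple groups with socle of prime index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite almost simple group whose socle $A$ has prime index $p$. Tsang restricted the possible types of Hopf–Galois structures on a Galois extension with group $G$, and counted the structures of type $A\times C_p$. We give one short argument that proves all of these results and lists the structures explicitly. There are exactly two for each $\theta\in\operatorname{Aut}(G)$ with $\theta^p=1$. In particular, perfect types never occur.

## 1. Introduction

Throughout, $A$ is a finite non-abelian simple group, identified with $\operatorname{Inn}(A)$, and $A<G\le \operatorname{Aut}(A)$ with $|G:A|=p$ prime. Let $\lambda:G\to\operatorname{Sym}(G)$ be the left regular representation.

By Greither and Pareigis [GP], the Hopf–Galois structures on a Galois extension with group $G$ correspond bijectively to the regular subgroups $N\le\operatorname{Sym}(G)$ normalized by $\lambda(G)$. We call such a subgroup a *structure*, and write $e(G,\Gamma)$ for the number of structures isomorphic to $\Gamma$. The centralizer $N^*$ of a structure $N$ in $\operatorname{Sym}(G)$ is again a structure, with $N^*\cong N$ and $N^{**}=N$.

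### Previous results

Byott [B] showed that a non-abelian simple group has exactly two structures, and Tsang [T3] extended this to quasisimple groups. The symmetric groups were treated by Carnahan and Childs [CC] and by Tsang [T1]. For general $G$ as above, the best result I know is the following.

**Theorem T** (Tsang [T2, Theorems 1.2–1.4]).

**(a)** $e(G,A\times C_p)=\dfrac{2}{p-1}\,\#\{\sigma\in G\setminus A:\sigma\text{ has order }p\}$.

**(b)** A non-perfect structure is isomorphic to $A\times C_p$ or is almost simple with socle isomorphic to $A$.

**(c)** If $N$ is a perfect structure, then:

1. $N$ is quasisimple and $N/Z(N)\cong A$;
2. some automorphism of $A$ has exactly $p$ fixed points;
3. $N/Z(N)$ has an element $yZ(N)$ of order $p$ such that every element of $N$ commuting with $y$ modulo $Z(N)$ commutes with $y$;
4. if $\operatorname{Aut}(N)$ fixes $Z(N)$ pointwise, then some element of order $p$ in $A$ commutes with an element of $G\setminus A$.

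Tsang left open whether perfect structures exist, and which almost simple groups occur in (b).

### What is new

We prove Theorem T through the following stronger statement.

**Theorem 1.** *For every structure $N$, exactly one of $N$ and $N^*$ contains $\lambda(A)$, and it contains $\lambda(A)$ as a normal subgroup.*

The structures can then be written down. Fix $s\in G\setminus A$, and put
$$\Theta=\{\theta\in\operatorname{Aut}(G):\theta^p=1\},\qquad N_\theta=\langle\lambda(A),\lambda(s)\theta\rangle\le\operatorname{Sym}(G).$$
Restriction to $A$ identifies $\operatorname{Aut}(G)$ with the normalizer of $G$ in $\operatorname{Aut}(A)$, by (F3) below. So we can also form the product $s\theta$ in $\operatorname{Aut}(A)$.

**Theorem 2.** *The structures are exactly the $2|\Theta|$ distinct groups $N_\theta$ and $N_\theta^*$ with $\theta\in\Theta$. Moreover,*
$$N_\theta\cong\begin{cases}A\times C_p&\text{if }s\theta\in A,\\ \langle A,s\theta\rangle\le\operatorname{Aut}(A)&\text{if }s\theta\notin A.\end{cases}$$

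This answers both of Tsang's questions, and it contains Theorem T. Part (b) is immediate, and (c) holds because no structure is perfect. For (a), Theorem 2 says that $e(G,A\times C_p)$ is twice the number of elements of order $p$ in the coset $s^{-1}A$. The power maps $x\mapsto x^k$ with $0<k<p$ show that all $p-1$ non-trivial cosets of $A$ in $G$ contain equally many such elements.

### Comparison with the earlier proof

The only earlier proof of Theorem T that I know is the one in [T2, §§2–6], which treats (a), (b) and (c) by separate arguments. It uses the Schreier conjecture, Guralnick's theorem on subgroups of prime power index, and the theorem that automorphisms of non-abelian simple groups have non-trivial fixed points. It also uses the following, none of which is needed here:

- Byott's theorem on simple Galois groups;
- the Landazuri–Seitz and Guralnick–Tiep bounds on representations in cross characteristic;
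- a separate treatment of $\mathrm{PGL}_2(7)$ through results on groups of order $336$;
- a second case analysis of Guralnick's list, to exclude simple $N$;
- the enumeration of regular subgroups by fixed-point-free pairs of homomorphisms.

Three ideas account for the saving. First, we start from the smallest characteristic subgroup of $N$ containing the $A$-orbit of the identity, which treats perfect and non-perfect $N$ together. Second, we keep all of $G$ acting on the sections of this subgroup. A comparison of element orders then replaces the representation bounds, and $\mathrm{PSL}_2(7)$ is no longer an exception. Third, once $\lambda(A)\trianglelefteq N$, counting amounts to choosing one more generator.

Some ideas are borrowed. The pair of homomorphisms $f,h$ in §3 goes back to [CC] and is used in [T2]. Passing to a characteristically simple quotient, and the use of $r^m\nmid m!$, come from [B]. Pairing $N$ with $N^*$ in order to work inside the holomorph of $G$ appears in [T2, §3].

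## 2. Preliminaries

We use three published consequences of the classification of finite simple groups. Here $S$ is any finite non-abelian simple group.

**(S)** $\operatorname{Out}(S)$ is solvable [Go, Theorem 1.46].

**(G)** [Gu, Theorem 1] If $S$ has a subgroup of index $d=\ell^a>1$ with $\ell$ prime, then one of the following holds:

- $S\cong A_d$;
- $S\cong\mathrm{PSL}_n(q)$, with $n$ prime and $d=(q^n-1)/(q-1)$;
- $S\cong\mathrm{PSU}_4(2)$ and $d=27$;
- $a=1$ and $S\cong\mathrm{PSL}_2(11)$, $M_{11}$ or $M_{23}$.

**(C)** Some non-trivial irreducible complex character of $S$ extends to $\operatorname{Aut}(S)$ [BCLP, Theorems 2–4].

In (C) one takes the Steinberg character for groups of Lie type, the character of degree $n-1$ for $A_n$ with $n\geq7$, and a character from the Atlas for the sporadic groups and the Tits group. We use (C) in place of the fixed-point theorem in order to exclude perfect structures outright. Section 5 shows that it is not needed for Theorem T itself.

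We also use three elementary facts.

**(F1)** A homomorphism defined on $G$ is injective or trivial on $A$.

**(F2)** A homomorphism from $A$ to a solvable group is trivial.

**(F3)** An embedding $\varphi:G\to\operatorname{Aut}(A)$ with $\varphi(A)=A$ is conjugation by $t=\varphi|_A\in\operatorname{Aut}(A)$.

For (F3), note that $\varphi(g)$ and $tgt^{-1}$ act in the same way on $A$ by conjugation, and that $A$ has trivial centralizer in $\operatorname{Aut}(A)$.

**Lemma 3.** *Suppose that $A$ has a subgroup of index $d=\ell^a>1$, with $\ell$ prime, and that $\ell^m\in\{d,pd\}$. Then $G$ does not embed in $\mathrm{GL}_m(\ell)$.*

*Proof.* Suppose that it does. If $m\le2$, then $A$ embeds in $\mathrm{SL}_2(\ell)$. This is impossible: $\mathrm{SL}_2(2)$ is solvable, and for odd $\ell$ the only involution of $\mathrm{SL}_2(\ell)$ is central, whereas the groups in (G) have even order.

So $3\le m\le a+1$, and $a\ge2$. Also $d\ge5$, since $A$ embeds in $S_d$. It follows that $d/\ell=\ell^{a-1}\ge a+1\ge m$. Every $\ell$-element $u\in\mathrm{GL}_m(\ell)$ is unipotent, so
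$$u^{d/\ell}-1=(u-1)^{d/\ell}=0.$$
Hence *$G$ has no element of order $d$*. As $a\geq 2$, three cases of (G) remain.

If $A\cong A_d$, then $d\ge8$, so $G\cong S_d$. This contains a $d$-cycle, a contradiction.

If $A\cong\mathrm{PSU}_4(2)$ and $d=27$, then $p=|\operatorname{Out}(A)|=2$, so $m=3$. But $|A|=25920>11232=|\mathrm{GL}_3(3)|$.

Finally, let $A=\mathrm{PSL}_n(q)$ with $n$ prime and $d=1+q+\dots+q^{n-1}$. The group $\mathrm{PGL}_n(q)$ contains the cyclic group $\mathbb F_{q^n}^\times/\mathbb F_q^\times$ of order $d$, so $G$ does not contain $\mathrm{PGL}_n(q)$. In particular $A\ne\mathrm{PGL}_n(q)$, so $q=1+kn$ for some integer $k$. Then
$$d\equiv n+kn\tbinom n2\pmod{n^2}.$$
Thus $n=\ell$, and $\ell^2\mid d$ forces $n=2$. Now $q=2^a-1\equiv3\pmod4$, so $q=r^j$ with $r$ prime and $j$ odd. The integer $(q+1)/(r+1)=r^{j-1}-r^{j-2}+\dots+1$ is odd and divides $2^a$, so $q=r$. Therefore $\operatorname{Aut}(A)=\mathrm{PGL}_2(q)$, and so $G=\mathrm{PGL}_2(q)$, a contradiction. ∎

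The next lemma is a special case of a theorem of Guralnick and Navarro [GN]. We include a proof.

**Lemma 4.** *The elements of a coset $uA$ in $\operatorname{Aut}(A)$ are not all conjugate in $\operatorname{Aut}(A)$.*

*Proof.* By (C), there is a complex representation $R$ of $\operatorname{Aut}(A)$ that is irreducible and non-trivial on $A$. If the elements of $uA$ are all conjugate, then $\operatorname{tr}(R(u)R(a))$ does not depend on $a\in A$. Its value is $0$, because $\sum_{a\in A}R(a)=0$. The matrices $R(a)$ span the full matrix algebra, so $R(u)=0$, which is absurd. ∎

## 3. Proof of Theorem 1

Identify the set $N$ with the set $G$ by $x\mapsto x(1)$. Then $N$ acts on itself by left translations, and $N^*$ acts by right translations. Through $\lambda$, the group $G$ acts regularly on $N$ inside the normalizer $N\rtimes\operatorname{Aut}(N)=N^*\rtimes\operatorname{Aut}(N)$. Hence
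$$g\cdot x=c(g)\,f_g(x)=h_g(x)\,c(g)\qquad(g\in G,\ x\in N),$$
where $c(g)=g\cdot1$ is a bijection $G\to N$, and $f,h:G\to\operatorname{Aut}(N)$ are homomorphisms. Writing $\iota(y)$ for conjugation by $y$, we have
$$\iota(c(g))=h_gf_g^{-1}.\tag{1}$$
Note that $\lambda(g)\in N$ if and only if $f_g=1$, and $\lambda(g)\in N^*$ if and only if $h_g=1$. Replacing $N$ by $N^*$ reverses the multiplication of $N$ and interchanges $f$ and $h$.

**Step 1. A section on which $A$ acts non-trivially.**

Let $K$ be the smallest characteristic subgroup of $N$ containing $c(A)$, and let $M$ be a maximal proper characteristic subgroup of $K$. Then $M$ is characteristic in $N$, so $c(A)\not\subseteq M$. The quotient $Q=K/M$ is characteristically simple, so $Q\cong T^m$ for some simple group $T$. The maps $f,h$ induce homomorphisms
$$\bar f,\bar h:G\to\operatorname{Aut}(Q).$$

Since $g\cdot K=c(g)K$, the set $H=c^{-1}(K)$ is the stabilizer of $K$ in $G$. It contains $A$, so it is $A$ or $G$. It acts transitively on $Q$ by $g\cdot xM=c(g)f_g(x)M$, and $A$ moves the point $M$. As $A$ is normal of index $1$ or $p$ in $H$, the orbits of $A$ on $Q$ have a common size $d>1$, and $|Q|\in\{d,pd\}$.

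**Step 2. $Q$ is non-abelian.**

Suppose that $Q\cong C_\ell^{\,m}$. If $\bar f(A)=1$, then $A$ acts on $Q$ by translations, hence trivially by (F2), contrary to Step 1. So by (F1), $\bar f$ embeds $G$ in $\mathrm{GL}_m(\ell)$. This contradicts Lemma 3.

Thus $T$ is non-abelian and $Z(Q)=1$. By (1) and $c(A)\not\subseteq M$, the maps $\bar f$ and $\bar h$ are not both trivial on $A$. Replacing $N$ by $N^*$ if necessary, *we assume that $\bar h$ is injective*. Then $\lambda(A)\not\le N^*$, and it remains to prove that $\lambda(A)\trianglelefteq N$.

**Step 3. Every embedding $\varphi:G\to\operatorname{Aut}(Q)$ maps $A$ onto $\operatorname{Inn}(Q)$. In particular, $Q\cong A$.**

Choose a prime $r\ne p$ dividing $|T|$. Since $|T|^m$ divides $|N|=p|A|$, the power $r^m$ divides $|A|$. It does not divide $m!$, so $\varphi(A)$ permutes the $m$ simple factors of $Q$ trivially. By (S) and (F2), we get $\varphi(A)=\iota(B)$ for a subgroup $B\cong A$ of $Q$. Some coordinate projection embeds $B$ in $T$, so $|A|^m$ divides $p|A|$. Hence $m=1$, the group $Q$ is simple, and $|Q:B|\in\{1,p\}$.

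Suppose that $|Q:B|=p$. Since $\varphi(G)$ normalizes $\iota(B)$, it preserves $B$ and permutes the $p-1$ cosets $xB\ne B$. This action of $G$ is not faithful, because $p$ divides $|G|$. So $A$ acts trivially; that is, $bxb^{-1}B=xB$ for all $b\in B$ and $x\in Q$. This says that $B\trianglelefteq Q$, a contradiction. Hence $B=Q$.

**Step 4. If $\bar f(A)=1$, then $\lambda(A)\trianglelefteq N$.**

By Step 3, $|N:K|\,|M|=p$. Put $W=K$ if $M=1$, and $W=M$ otherwise. One of $W$ and $N/W$ is $Q$, and the other has order $p$, so $f(A)$ acts trivially on both. The automorphisms of $N$ that are trivial on $W$ and on $N/W$ form an abelian group, namely the cocycle group $Z^1(N/W,Z(W))$. So $f(A)=1$ by (F2), and $\lambda(A)=c(A)$ is a subgroup of $N$.

If $M=1$, this subgroup is $K$, which is normal. Otherwise it meets $M$ trivially and centralizes $M$ by (F2), so $N=\lambda(A)\times M$.

**Step 5. $\bar f(A)=1$.**

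Otherwise $\bar f$ and $\bar h$ are both embeddings. By Step 3 and (F3), there is $t\in\operatorname{Aut}(Q)$ with $\bar h_g=t\bar f_gt^{-1}$ for all $g\in G$. Then (1) gives
$$t^{-1}\,\iota(c(g)M)=\bar f_g\,t^{-1}\bar f_g^{-1}\qquad(g\in H).\tag{2}$$
Since $c(H)=K$, every element of the coset $t^{-1}\operatorname{Inn}(Q)$ is conjugate to $t^{-1}$. As $Q\cong A$, this contradicts Lemma 4. ∎

## 4. Proof of Theorem 2

The normalizer of $\lambda(G)$ in $\operatorname{Sym}(G)$ is $\lambda(G)\rtimes\operatorname{Aut}(G)$, and it has $\lambda(A)$ as a normal subgroup.

*Each $N_\theta$ is a structure.* An element $\theta\in\Theta$ acts trivially on $G/A$, because $|\operatorname{Aut}(G/A)|=p-1$. So modulo $\lambda(A)$, the element $\lambda(s)\theta$ has order $p$ and commutes with $\lambda(G)$. Therefore $N_\theta$ has order $p|A|$ and is normalized by $\lambda(G)$. It is transitive, since $\lambda(s)\theta$ permutes the cosets of $A$ cyclically, and so it is regular. It determines $\theta$, because $\lambda(s)\theta$ is its only element sending $1$ to $s$.

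*Each structure $N$ with $\lambda(A)\trianglelefteq N$ is some $N_\theta$.* The conjugation action of $\lambda(G)$ on $N/\lambda(A)\cong C_p$ is trivial, because every non-trivial quotient of $G$ has order divisible by $p$. So $[\lambda(G),N]\le\lambda(A)$, and $N$ normalizes $\lambda(G)$. The element of $N$ sending $1$ to $s$ is therefore $\lambda(s)\theta$ for some $\theta\in\operatorname{Aut}(G)$, and together with $\lambda(A)$ it generates $N$. Modulo $\lambda(A)$, the elements $\lambda(s)$ and $\lambda(s)\theta$ commute and have order $p$, so $\theta^p\in\lambda(A)$. As $\theta^p$ fixes $1$, we get $\theta^p=1$.

By Theorem 1, the groups $N_\theta$ and $N_\theta^*$ now list every structure exactly once.

*The isomorphism type.* Conjugation on $\lambda(A)$ gives a homomorphism $N_\theta\to\operatorname{Aut}(A)$ with $\lambda(a)\mapsto a$ and $\lambda(s)\theta\mapsto s\theta$. Its image is $\langle A,s\theta\rangle$. If $s\theta\notin A$, comparing orders shows that it is injective. If $s\theta\in A$, its kernel is a normal complement to $\lambda(A)$ of order $p$, so $N_\theta\cong A\times C_p$. ∎

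This completes the proofs of Theorems 1, 2 and T.

**Example.** The four cosets of $A_6$ in $\operatorname{Aut}(A_6)$ are $A_6$, $S_6\setminus A_6$, $\mathrm{PGL}_2(9)\setminus A_6$ and $M_{10}\setminus A_6$. They form a Klein four-group and contain $46$, $30$, $36$ and $0$ solutions of $\theta^2=1$, respectively. Theorem 2 gives the following values of $e(G,\Gamma)$. They agree with those in [T2, §§1 and 7], several of which were obtained there by computer.

| $G$ | $\Gamma=A_6\times C_2$ | $\Gamma=S_6$ | $\Gamma=\mathrm{PGL}_2(9)$ | $\Gamma=M_{10}$ |
|---|---|---|---|---|
| $S_6$ | 60 | 92 | 0 | 72 |
| $\mathrm{PGL}_2(9)$ | 72 | 0 | 92 | 60 |
| $M_{10}$ | 0 | 72 | 60 | 92 |

## 5. Remark: Theorem T without (C)

This section is not needed for the proofs above. Of our three quoted results, only (C) is not already used in [T2], and it enters only in the last line of Step 5. For Theorem T alone, it can be replaced by the result used in [T2]: *every automorphism of a finite non-abelian simple group has a non-trivial fixed point* [Go, Theorem 1.48].

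Suppose that $\bar f(A)\ne1$, and take $t$ as in Step 5. We show that $N$ is perfect and satisfies (c). The arguments for conditions 2 and 3 are essentially Tsang's.

*Condition 2.* The set $c^{-1}(M)$ is the stabilizer of $M$, so it is a subgroup of $G$ of order $|M|\in\{1,p\}$. By (2), for $a\in A$ the inner automorphism $\bar f_a$ commutes with $t$ exactly when $c(a)\in M$. So $t$ has $|A\cap c^{-1}(M)|$ fixed points on $Q$. This number exceeds $1$, so it equals $p$. Thus $|M|=p$, $K=N$, and $c^{-1}(M)=\langle\zeta\rangle\le A$.

*Condition 1.* Step 2 applies to every maximal characteristic subgroup of $K=N$, so $N$ is perfect. By (F2), $N/M\cong A$ centralizes $M$, so $M=Z(N)$.

*Condition 3.* Write $\bar f_\zeta=\iota(yM)$, so that $yM$ has order $p$. The automorphisms $f_\zeta$ and $\iota(y)$ agree modulo the centre, hence on commutators, hence on $N$. Suppose that $yxy^{-1}=zx$ with $1\ne z\in M$, and choose $j$ with $z^j=c(\zeta)^{-1}$. Then $\zeta\cdot x^j=c(\zeta)z^jx^j=x^j$, contradicting regularity.

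*Condition 4.* Let $P$ be a Sylow $p$-subgroup of $G$. Since $p$ divides $|A|$, the normal subgroup $P\cap A$ of $P$ contains an element of order $p$ that is central in $P$. As $P\not\le A$, the condition follows.

So a non-perfect structure has $\bar f(A)=1$, and Step 4 and §4 give (a) and (b). A perfect structure has $\bar f(A)\neq1$ by Step 4, and so it satisfies (c).
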